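\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\sign}{sign}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Lipschitz stability for the Camassa--Holm equation]
{A short proof of Lipschitz stability for the Camassa--Holm equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grunert, Holden, and Raynaud constructed a metric in which conservative
solutions of the Camassa--Holm equation on the line depend Lipschitz
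continuously on their initial data. We give a short proof of their theorem,
for the same metric, with Lipschitz constant $e^{Kt}$ for all $t\ge0$, where
$K$ depends only on a bound for the energy. The proof rests on one estimate
for the Lagrangian vector field, in which one of the two states may be labeled
arbitrarily. The same computation shows that the flow is also Lipschitz in the
supremum norm of the normalized Lagrangian variables.
\end{abstract}
\maketitle

\section{Introduction}

We consider the Cauchy problem on the line for the Camassa--Holm (CH) equation
\cite{CH}, written as
\begin{equation}\label{eq:CH}
 u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2 .
\end{equation}
Smooth solutions conserve the energy $\int(u^2+u_x^2)\,dx$, but their slope may
become unbounded in finite time \cite{CE}. Energy can then concentrate on a set
of measure zero, as it does when a peakon meets an antipeakon. Global
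conservative solutions were constructed by Bressan and Constantin \cite{BC} and
by Holden and Raynaud \cite{HR}. They form a semigroup $T_t$ on a set $\D$ of
pairs $(u,\mu)$, where the measure $\mu$ records the energy.

The peakon--antipeakon collision shows that the flow is discontinuous in $H^1$,
so a stability theorem needs another distance. Lipschitz metrics were found in
the periodic case by Bressan and Fonte \cite{BF} and by Grunert, Holden, and
Raynaud \cite{GHRper}, and for the Hunter--Saxton equation in \cite{BHR}. The
theorem on the line is due to Grunert, Holden, and Raynaud
\cite[Theorems 3.10 and 4.7]{GHR}. Its proof was carried over to the
two-component system in \cite{GHR2}. Later, Carrillo, Grunert, and Holden
\cite{CGH} obtained a different metric, of Wasserstein type, by a much longer
argument. Our aim is a simple proof of the theorem of \cite{GHR}.

Let us describe the difficulty. In Lagrangian coordinates $X=(y,U,H)$, the CH
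equation is an ordinary differential equation $X_t=F(X)$ in a Banach space.
Each state has many labelings $X\circ f$, exactly one of which is normalized by
$y+H=\id$. The metric of \cite{GHR} is built from chains of normalized states,
and each link is measured by quantities $\norm{X\circ f-\tilde X}$, minimized
over $f$. The norm is not invariant under relabeling, and the Lipschitz
estimate for the flow used in \cite{GHR} holds only on norm balls. That proof
therefore needs a priori bounds for solutions in the norm, a scale of classes of
relabelings, a comparison of norm balls with sets of bounded energy, and a
bound for the relabeled states along an almost optimal chain.

We avoid these steps by proving that
\begin{equation}\label{eq:intro}
 \norm{F(X)-F(\tilde X)}\le C\norm{X-\tilde X}
\end{equation}
as soon as \emph{one} of the two states is normalized, with $C$ depending only
on the energies. The reason is that the nonlocal terms are combinations of two
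functions which solve scalar linear equations of first order in the label. When
we subtract the equations for $X$ and $\tilde X$, the derivatives of $X$ enter
only through $X-\tilde X$. We then measure the difference of two solutions, at
each time, in the labels that normalize the second one. Gronwall's lemma gives
the factor $e^{Kt}$ for every single link, and the chains play no role in the
estimate.

The Lagrangian setting is that of \cite{HR}. So are the splitting of the
nonlocal terms into one-sided integrals and their estimate by convolution,
which are used there on norm balls. The metric is that of \cite{GHR}; the idea
of using chains is attributed to Bressan in \cite{GHRper}. Norms that vary with
the base point also appear in \cite{BHR}. For the stability theorem we quote
only the existence and uniqueness of the Lagrangian flow, which is needed to
state it, and no estimate for that flow.

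Section~\ref{sec:lag} sets up the flow, Section~\ref{sec:lip} proves the
theorem, and Section~\ref{sec:eul} restates it on $\D$. Section~\ref{sec:top}
is not needed for the proof. It compares the metric with the usual norms and
gives a second Lipschitz metric, which involves no chains.

\section{The semigroup in Lagrangian coordinates}\label{sec:lag}

Let $V$ be the space of bounded continuous functions $z$ on $\Real$ with
$z_\xi\in L^2$, normed by $\norm{z}_V=\norm{z}_{L^\infty}+\norm{z_\xi}_{L^2}$.
Let $E=V\times H^1\times V$. We write $\norm{Z}$ for the sum of the norms of the
three components of $Z\in E$, and $\norm{Z}_{L^\infty}$ for the sum of their
supremum norms. Since $\norm{z}_{L^\infty}\le\norm{z}_{H^1}$, we have
$\norm{Z}_{L^\infty}\le\norm{Z}$. Throughout, $C$ denotes constants that depend
only on the energy bound $M$.

\begin{definition}
The set $\G$ consists of the triples $X=(y,U,H)\in(\id,0,0)+E$ of Lipschitz
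functions such that $H(-\infty)=0$ and, almost everywhere,
\begin{equation}\label{eq:G}
 y_\xi\ge0,\qquad H_\xi\ge0,\qquad y_\xi+H_\xi>0,\qquad
 y_\xi H_\xi=y_\xi^2U^2+U_\xi^2 .
\end{equation}
The \emph{energy} of $X$ is $H(\infty)=\norm{H}_{L^\infty}$. We write $h=y+H$.
\end{definition}

Here $y$ is the position of a characteristic, $U$ is its velocity, and $H$ is
the energy to its left. For $X\in\G$ put
\begin{align*}
 P^+(\xi)&=\frac12\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}(U^2y_\xi+H_\xi)(\eta)\,d\eta,\\
 P^-(\xi)&=\frac12\int_\xi^{\infty} e^{y(\xi)-y(\eta)}(U^2y_\xi+H_\xi)(\eta)\,d\eta .
\end{align*}
These functions are locally absolutely continuous and satisfy
\begin{equation}\label{eq:ode}
 \pm P^\pm_\xi+y_\xi P^\pm=\tfrac12(U^2y_\xi+H_\xi).
\end{equation}
With $P=\frac12(P^++P^-)$ and $Q=\frac12(P^--P^+)$, the Lagrangian form of
\eqref{eq:CH} is\footnote{Thus the kernel of $Q$ contains $\sign(\xi-\eta)$, as
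in \cite{HR,GHRper}. In \cite{GHR} this factor is printed as
$\sign(y(\xi)-y(\eta))$, which is the same except on intervals where $y$ is
constant.}
\begin{equation}\label{eq:sys}
 X_t=F(X):=(U,\,-Q,\,U^3-2PU).
\end{equation}
Note that $F(X)=\Phi(W)$, where $W=(U,P^+,P^-)$ and $\Phi$ is a fixed polynomial
map of $\Real^3$.

\begin{theorem}[{\cite[Theorem 2.8]{HR}}]\label{th:exist}
For each $X\in\G$, equation \eqref{eq:sys} has a unique solution
$t\mapsto S_t(X)$, $t\ge0$, which starts at $X$ and is $C^1$ for the norm of
$E$. This solution stays in $\G$.
\end{theorem}

\begin{definition}
Let $G$ be the group of increasing bi-Lipschitz maps $f$ of $\Real$ with
$f-\id\in V$. Set $\F=\{X\in\G: h\in G\}$ and $\F_0=\{X\in\G: h=\id\}$. The
elements of $\F$ and $\F_0$ with energy at most $M$ form the sets $\F^M$ and
$\F_0^M$.
\end{definition}

The group $G$ acts on triples by composition of each component. This action
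preserves $\G$, $\F$, and the energy. A change of variables gives
\begin{equation}\label{eq:relabel}
 F(X\circ f)=F(X)\circ f,\qquad
 \norm{Z\circ f}\le\sqrt\lambda\,\norm{Z}\quad
 \text{if } Z\in E,\ \lambda^{-1}\le f_\xi\le\lambda .
\end{equation}
Hence $S_t(X)\circ f$ solves \eqref{eq:sys}, and by uniqueness
$S_t(X\circ f)=S_t(X)\circ f$.

\begin{lemma}\label{lem:bounds}
If $X\in\G$ has energy at most $M$, then $\abs{W}\le C$ and
$\abs{W_\xi}\le Ch_\xi$ almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:G},
\begin{equation}\label{eq:point}
 \abs{U_\xi}\le h_\xi,\qquad U^2y_\xi\le H_\xi,\qquad 2\abs{UU_\xi}\le H_\xi .
\end{equation}
(Divide by $y_\xi$ where it is positive; elsewhere $U_\xi=0$.) The third
inequality gives $U^2\le M$. The second gives $0\le P^\pm\le M$ and then, by
\eqref{eq:ode}, $\abs{P^\pm_\xi}\le My_\xi+H_\xi$.
\end{proof}

The next lemma says that the labels are distorted at a rate controlled by the
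energy; compare \cite[Lemma 3.3]{HR} and \cite[Lemma 4]{BCZ}.

\begin{lemma}\label{lem:labels}
Let $X\in\F^M$, and let $h(t)$ be the function $h$ of $S_t(X)$. For all
$s,t\ge0$ we have $S_t(X)\in\F^M$ and
\[
 e^{-C\abs{t-s}}\le\big(h(s)\circ h(t)^{-1}\big)_\xi\le e^{C\abs{t-s}} .
\]
\end{lemma}

\begin{proof}
The time difference quotients of $H$ converge uniformly in $\xi$ to $U^3-2PU$,
which tends to zero as $\xi\to\infty$. So the energy is constant. For
$\xi<\eta$ let $D(t)=h(t,\eta)-h(t,\xi)$. Since
$\abs{\Phi(W)_\xi}\le Ch_\xi$ by Lemma~\ref{lem:bounds}, we have
$\abs{D'}\le CD$. Thus $D(s)\le e^{C\abs{t-s}}D(t)$ for all $s,t\ge0$. It
follows that $h(t)$ is bi-Lipschitz, so that $h(t)\in G$, and that the stated
bounds hold.
\end{proof}

For $X\in\F$, the \emph{normalization} $\Pi(X)=X\circ h^{-1}$ lies in $\F_0$,
and $\Pi(X\circ f)=\Pi(X)$. Therefore $\bar S_t=\Pi\circ S_t$ is a semigroup on
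$\F_0$, and it preserves each $\F_0^M$.

\section{Lipschitz stability of the semigroup $\bar S_t$}\label{sec:lip}

\begin{definition}[\cite{GHR}]
For $X_\alpha,X_\beta\in\F_0$ let
\begin{gather*}
 J(X_\alpha,X_\beta)=\inf_{f\in G}\norm{X_\alpha\circ f-X_\beta}
 +\inf_{f\in G}\norm{X_\beta\circ f-X_\alpha},\\
 d(X_\alpha,X_\beta)=\inf\sum_{n=1}^NJ(X_{n-1},X_n),
\end{gather*}
where the last infimum is over finite chains $X_\alpha=X_0,\dots,X_N=X_\beta$
in $\F_0$. On $\F_0^M$ we define $d^M$ in the same way, using chains in
$\F_0^M$.
\end{definition}

For completeness we recall from \cite{GHR} why these are metrics. Let
$X,\tilde X\in\F_0$ and $f\in G$. The components of $X$ are $1$-Lipschitz, and
$f-\id=(y\circ f-\tilde y)+(H\circ f-\tilde H)$. Hence
$\norm{X-X\circ f}_{L^\infty}\le3\norm{X\circ f-\tilde X}_{L^\infty}$, so
\begin{equation}\label{eq:four}
 \norm{X-\tilde X}_{L^\infty}\le4\norm{X\circ f-\tilde X}_{L^\infty}.
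\end{equation}
Thus $\norm{X-\tilde X}_{L^\infty}\le2J(X,\tilde X)$. Summing along chains for
the lower bound, and taking $f=\id$ for the upper bound, we get
\begin{equation}\label{eq:compare}
 \tfrac12\norm{X-\tilde X}_{L^\infty}\le d(X,\tilde X)\le2\norm{X-\tilde X},
\end{equation}
and likewise for $d^M$. Symmetry and the triangle inequality hold by
construction.

We now prove \eqref{eq:intro}. No bound on the derivatives of $X$ enters the
constant.

\begin{lemma}\label{lem:key}
If $X\in\F^M$ and $\tilde X\in\F_0^M$, then
$\norm{F(X)-F(\tilde X)}\le C\norm{X-\tilde X}$.
\end{lemma}

\begin{proof}
Let $r=P^+-\tilde P^+$. Subtracting the equations \eqref{eq:ode} for $X$ and
$\tilde X$, we find $r_\xi+\tilde y_\xi r=g$, where
\begin{equation}\label{eq:g}
 g=\big(\tfrac12U^2-P^+\big)(y-\tilde y)_\xi+\tfrac12(H-\tilde H)_\xi
   +\tfrac12(U+\tilde U)(U-\tilde U)\tilde y_\xi .
\end{equation}
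Since $r$ is bounded and $\tilde y(-\infty)=-\infty$,
\begin{equation}\label{eq:r}
 r(\xi)=\int_{-\infty}^\xi e^{\tilde y(\eta)-\tilde y(\xi)}g(\eta)\,d\eta .
\end{equation}

Now we use that $\tilde X$ is normalized. First, $0\le\tilde y_\xi\le1$, so
Lemma~\ref{lem:bounds} gives $\norm{g}_{L^2}\le C\norm{X-\tilde X}$. Second,
$\tilde y=\id-\tilde H$, so the kernel in \eqref{eq:r} is at most
$e^Me^{\eta-\xi}$. By Young's inequality $\norm{r}_{L^2}\le e^M\norm{g}_{L^2}$,
and the equation for $r$ gives
$\norm{r_\xi}_{L^2}\le\norm{g}_{L^2}+\norm{r}_{L^2}$. The same argument,
integrating from $+\infty$, applies to $P^--\tilde P^-$. Hence
\[
 \norm{W-\tilde W}_{H^1}\le C\norm{X-\tilde X}.
\]

Finally, $\abs{W}$, $\abs{\tilde W}$, and $\abs{\tilde W_\xi}$ are at most $C$
by Lemma~\ref{lem:bounds}, because $\tilde h_\xi=1$. So
$\abs{\Phi(W)-\Phi(\tilde W)}\le C\abs{W-\tilde W}$, and
\[
 \big(\Phi(W)-\Phi(\tilde W)\big)_\xi
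 =\Phi'(W)(W-\tilde W)_\xi+\big(\Phi'(W)-\Phi'(\tilde W)\big)\tilde W_\xi
\]
is bounded pointwise by $C\abs{(W-\tilde W)_\xi}+C\abs{W-\tilde W}$. Thus
$\norm{F(X)-F(\tilde X)}_{H^1}\le C\norm{X-\tilde X}$, and $H^1$ embeds
continuously in $V$.
\end{proof}

The main theorem follows. It contains \cite[Theorem 3.10]{GHR}, with the
constant $e^{KT}$ on the interval $[0,T]$.

\begin{theorem}\label{th:main}
For every $M>0$ there is a constant $K$ such that, for all
$X_\alpha,X_\beta\in\F_0^M$ and all $t\ge0$,
\begin{align}
 J(\bar S_tX_\alpha,\bar S_tX_\beta)&\le e^{Kt}J(X_\alpha,X_\beta),\label{eq:J}\\
 d^M(\bar S_tX_\alpha,\bar S_tX_\beta)&\le e^{Kt}d^M(X_\alpha,X_\beta).\label{eq:dM}
\end{align}
\end{theorem}

\begin{proof}
Fix a constant $C$ for which Lemmas~\ref{lem:labels} and~\ref{lem:key} hold.
Given $f\in G$, let $X(t)=S_t(X_\alpha\circ f)$ and $\tilde X(t)=S_t(X_\beta)$.
Define norms on $E$ by
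\[
 \norm{Z}_t=\norm{Z\circ\tilde h(t)^{-1}} .
\]
Then $\norm{Z}_0=\norm{Z}$. Lemma~\ref{lem:labels} and \eqref{eq:relabel} give
\begin{equation}\label{eq:norms}
 \norm{Z}_t\le e^{C\abs{t-s}}\norm{Z}_s .
\end{equation}
In particular, $\varphi(t)=\norm{X(t)-\tilde X(t)}_t$ is continuous.
Lemma~\ref{lem:key}, applied to $X(s)\circ\tilde h(s)^{-1}\in\F^M$ and
$\tilde X(s)\circ\tilde h(s)^{-1}\in\F_0^M$, gives
\[
 \norm{F(X(s))-F(\tilde X(s))}_s\le C\varphi(s).
\]
Take the norm $\norm{\cdot}_t$ in
\[
 X(t)-\tilde X(t)=X(0)-\tilde X(0)+\int_0^t\big(F(X(s))-F(\tilde X(s))\big)\,ds
\]
and use \eqref{eq:norms}. The result is
\[
 \varphi(t)\le e^{Ct}\varphi(0)+C\int_0^te^{C(t-s)}\varphi(s)\,ds .
\]
Gronwall's lemma for $e^{-Ct}\varphi(t)$ yields
$\varphi(t)\le e^{2Ct}\varphi(0)$.

Now $\tilde X(t)\circ\tilde h(t)^{-1}=\bar S_tX_\beta$, while
$X(t)\circ\tilde h(t)^{-1}=S_t(X_\alpha)\circ f\circ\tilde h(t)^{-1}$ is a
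relabeling of $\bar S_tX_\alpha$. With $K=2C$ we have therefore shown that
\[
 \inf_{f'\in G}\norm{(\bar S_tX_\alpha)\circ f'-\bar S_tX_\beta}
 \le e^{Kt}\norm{X_\alpha\circ f-X_\beta}.
\]
Take the infimum over $f$ and add the same inequality with $\alpha$ and $\beta$
exchanged. This is \eqref{eq:J}. Since $\bar S_t$ maps chains in $\F_0^M$ to
chains in $\F_0^M$, summing \eqref{eq:J} over the links gives \eqref{eq:dM}.
\end{proof}

\begin{remark}
The Lagrangian system for the generalized hyperelastic-rod equation
(\cite{HRrod}; see \cite[Remark 2.9]{GHR}) also has the form $X_t=\Phi(W)$ with
$\Phi$ smooth. The right-hand side of \eqref{eq:ode} becomes
$a(U)y_\xi+b(U)H_\xi$, with $a$ and $b$ smooth. Then
$\abs{P^\pm}\le\norm{a(U)}_{L^\infty}+M\norm{b(U)}_{L^\infty}$, and
\eqref{eq:g} becomes
\begin{multline*}
 g=(a(U)-P^+)(y-\tilde y)_\xi+b(U)(H-\tilde H)_\xi\\
 +(a(U)-a(\tilde U))\tilde y_\xi+(b(U)-b(\tilde U))\tilde H_\xi .
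\end{multline*}
The rest of the proof is unchanged, so Theorem~\ref{th:main} holds for the
semigroup constructed in \cite{HRrod}.
\end{remark}

\section{Back to Eulerian coordinates}\label{sec:eul}

Let $\D$ be the set of pairs $(u,\mu)$, where $u\in H^1(\Real)$ and $\mu$ is a
finite positive Radon measure with absolutely continuous part
$(u^2+u_x^2)\,dx$. Let $\D^M$ be the subset on which $\mu(\Real)\le M$. Define
$L(u,\mu)=(y,U,H)$ by
\[
 y(\xi)=\sup\{x:\ x+\mu((-\infty,x))<\xi\},\qquad U=u\circ y,\qquad H=\id-y .
\]
By \cite[Sections 3 and 4]{HR}, $L$ is a bijection from $\D$ onto $\F_0$, we
have $\mu=y_\#(H_\xi\,d\xi)$, and $T_t=L^{-1}\bar S_tL$ is the semigroup of
conservative weak solutions of \eqref{eq:CH}. In particular,
$L(\D^M)=\F_0^M$. As in \cite{GHR}, let $d_\D$ and $d_{\D^M}$ be the pullbacks
of $d$ and $d^M$ by $L$. The next result contains \cite[Theorem 4.7]{GHR}.

\begin{theorem}\label{th:euler}
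The semigroup $T_t$ is continuous on $(\D,d_\D)$. For every $M>0$ there is a
constant $K$ such that, for all $z,\tilde z\in\D^M$ and all $t\ge0$,
\[
 d_{\D^M}(T_tz,T_t\tilde z)\le e^{Kt}d_{\D^M}(z,\tilde z),\qquad
 d_{\D}(T_tz,T_t\tilde z)\le e^{Kt}d_{\D}(z,\tilde z).
\]
\end{theorem}

\begin{proof}
The first inequality is \eqref{eq:dM}. For the second, note that on $\F_0^M$
\[
 y-\id=-H,\qquad H_\xi^2\le H_\xi,\qquad U_\xi^2\le H_\xi,\qquad
 U^2=U^2(y_\xi+H_\xi)\le(1+M)H_\xi .
\]
So $\F_0^M$ has finite diameter $R$ in the norm. By \eqref{eq:compare}, to
compute $d$ on $\F_0^M$ we need only chains of length at most $2R+1$, and these
lie in $\F_0^{M'}$ with $M'=M+4R+2$. Thus $d=d^{M'}$ on $\F_0^M$, and we apply
\eqref{eq:dM} with $M'$ in place of $M$.

By \eqref{eq:compare}, a $d$-convergent sequence has bounded energy. Hence
$T_t$ is continuous in the data, locally uniformly in $t$. For continuity in
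time, let $X\in\F_0$ and use the norms $\norm{\cdot}_t$ attached to the
solution $S_tX$. By \eqref{eq:norms},
\[
 J(\bar S_tX,\bar S_sX)\le\norm{S_tX-S_sX}_s+\norm{S_tX-S_sX}_t\to0
 \quad\text{as }t\to s.\qedhere
\]
\end{proof}

\section{Two topologies on $\D$}\label{sec:top}

The comparison with the usual norms is that of \cite[Section 5]{GHR}.

\begin{proposition}\label{prop:top}
If $u_n\to u$ in $H^1$, then $(u_n,(u_n^2+u_{n,x}^2)\,dx)$ converges to
$(u,(u^2+u_x^2)\,dx)$ for $d_\D$. If $(u_n,\mu_n)\to(u,\mu)$ for $d_\D$, then
$u_n\to u$ in $L^\infty$ and $\mu_n\overset{*}{\rightharpoonup}\mu$.
\end{proposition}

\begin{proof}
Let $X_n$ and $X$ be the images under $L$. In the first case
$\norm{X_n-X}\to0$ by \cite[Proposition 5.1]{HR}, and \eqref{eq:compare}
applies. In the second case $\norm{X_n-X}_{L^\infty}\to0$ by
\eqref{eq:compare}. It remains to note that
\[
 \norm{u_n-u}_{L^\infty}\le\norm{U_n-U}_{L^\infty}
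 +\norm{u_x}_{L^2}\norm{y_n-y}_{L^\infty}^{1/2},
\]
that the masses of the $\mu_n$ are bounded, and that
$\int\phi\,d\mu_n=\int\phi\circ y_n\,d\xi-\int\phi\,dx$ for
$\phi\in C_c(\Real)$.
\end{proof}

If one is free to choose the metric, chains can be dispensed with. For
$X,\tilde X\in\F$, consider the Fr\'echet-type distance between the two curves,
\[
 \rho(X,\tilde X)=\inf_{f\in G}\norm{X\circ f-\tilde X}_{L^\infty}.
\]
The supremum norm is invariant under relabeling. Hence $\rho$ is symmetric,
satisfies the triangle inequality, and is unchanged when either argument is
relabeled. On $\F_0$, \eqref{eq:four} gives
\begin{equation}\label{eq:rho}
 \tfrac14\norm{X-\tilde X}_{L^\infty}\le\rho(X,\tilde X)
 \le\norm{X-\tilde X}_{L^\infty}.
\end{equation}
So $\rho$ is a metric on $\F_0$, and the proof of Proposition~\ref{prop:top}
applies to its pullback by $L$. We have not found the following result in the
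literature.

\begin{theorem}
For every $M>0$ there is a constant $K$ such that, for all
$X_\alpha,X_\beta\in\F_0^M$ and all $t\ge0$,
\begin{align*}
 \rho(\bar S_tX_\alpha,\bar S_tX_\beta)&\le e^{Kt}\rho(X_\alpha,X_\beta),\\
 \norm{\bar S_tX_\alpha-\bar S_tX_\beta}_{L^\infty}
 &\le4e^{Kt}\norm{X_\alpha-X_\beta}_{L^\infty}.
\end{align*}
\end{theorem}

\begin{proof}
Formulas \eqref{eq:g} and \eqref{eq:r} hold for all $X,\tilde X\in\F^M$. Fix
$\xi$. The kernel $k(\eta)=e^{\tilde y(\eta)-\tilde y(\xi)}$ increases from $0$
to $1$ on $(-\infty,\xi]$, and $k'=k\tilde y_\xi$. So the last term of $g$
contributes at most $C\norm{U-\tilde U}_{L^\infty}$ to $\abs{r(\xi)}$.

By Fubini's theorem,
$\int y_\xi P^+\,d\xi=\frac12\int(U^2y_\xi+H_\xi)\,d\xi\le M$. Together with
\eqref{eq:ode} and \eqref{eq:point}, this shows that the bounded function
$\frac12U^2-P^+$ has total variation at most $C$. Integrating the first two
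terms of $g$ by parts in \eqref{eq:r}, we conclude that
$\abs{r(\xi)}\le C\norm{X-\tilde X}_{L^\infty}$. The same holds for
$P^--\tilde P^-$, and therefore
\[
 \norm{F(X)-F(\tilde X)}_{L^\infty}\le K\norm{X-\tilde X}_{L^\infty}
 \qquad\text{for all }X,\tilde X\in\F^M,
\]
with $K$ depending only on $M$. Gronwall's lemma gives, for every $f\in G$,
\[
 \norm{S_t(X_\alpha)\circ f-S_t(X_\beta)}_{L^\infty}
 \le e^{Kt}\norm{X_\alpha\circ f-X_\beta}_{L^\infty}.
\]
Taking the infimum over $f$ proves the first inequality, and the second follows
from \eqref{eq:rho}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCZ} A. Bressan, G. Chen, and Q. Zhang,
Uniqueness of conservative solutions to the Camassa--Holm equation via
characteristics, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 25--42.

\bibitem{BC} A. Bressan and A. Constantin,
Global conservative solutions of the Camassa--Holm equation,
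\emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{BF} A. Bressan and M. Fonte,
An optimal transportation metric for solutions of the Camassa--Holm equation,
\emph{Methods Appl. Anal.} 12 (2005), 191--220.

\bibitem{BHR} A. Bressan, H. Holden, and X. Raynaud,
Lipschitz metric for the Hunter--Saxton equation,
\emph{J. Math. Pures Appl.} 94 (2010), 68--92.

\bibitem{CH} R. Camassa and D. D. Holm,
An integrable shallow water equation with peaked solitons,
\emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CGH} J. A. Carrillo, K. Grunert, and H. Holden,
A Lipschitz metric for the Camassa--Holm equation,
\emph{Forum Math. Sigma} 8 (2020), e27.

\bibitem{CE} A. Constantin and J. Escher,
Wave breaking for nonlinear nonlocal shallow water equations,
\emph{Acta Math.} 181 (1998), 229--243.

\bibitem{GHRper} K. Grunert, H. Holden, and X. Raynaud,
Lipschitz metric for the periodic Camassa--Holm equation,
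\emph{J. Differential Equations} 250 (2011), 1460--1492.

\bibitem{GHR} K. Grunert, H. Holden, and X. Raynaud,
Lipschitz metric for the Camassa--Holm equation on the line,
\emph{Discrete Contin. Dyn. Syst.} 33 (2013), 2809--2827.
Statement numbers refer to arXiv:1010.0561.

\bibitem{GHR2} K. Grunert, H. Holden, and X. Raynaud,
Lipschitz metric for the two-component Camassa--Holm system,
arXiv:1306.6822.

\bibitem{HR} H. Holden and X. Raynaud,
Global conservative solutions of the Camassa--Holm equation---a Lagrangian
point of view, \emph{Comm. Partial Differential Equations} 32 (2007),
1511--1549.

\bibitem{HRrod} H. Holden and X. Raynaud,
Global conservative solutions of the generalized hyperelastic-rod wave
equation, \emph{J. Differential Equations} 233 (2007), 448--484.

\end{thebibliography}

\end{document}
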